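\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\on}{\operatorname}
\newcommand{\cO}{\mathcal O}
\newcommand{\Ql}{\mathbb Q_\ell}

\title[Non-liftable Calabi-Yau varieties]{Non-liftable Calabi-Yau varieties with finite fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In every sufficiently large dimension, and for a set of primes $p$ of density $15/16$, we construct smooth projective varieties in characteristic $p$ with trivial canonical bundle and finite fundamental group that have no algebraic lift to characteristic zero. The varieties are free quotients of a supersingular $K3$ surface times a product of complete intersections, and they all lift formally. We also determine exactly which of the quotients produced by our construction lift algebraically.
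\end{abstract}
\tableofcontents

\section{Introduction}

\subsection{The lifting problem}

Following Brantner-Taelman \cite{BT}, we call a smooth projective variety $X$ \emph{Calabi-Yau} if its canonical bundle is trivial. We call it \emph{strict} if, in addition, $H^i(X,\cO_X)=0$ for $0<i<\dim X$. Abelian varieties and $K3$ surfaces in characteristic $p$ lift to characteristic zero, by Norman-Oort \cite{NO} and Deligne \cite{De81}. It is natural to ask whether the same is true of every Calabi-Yau variety once $p$ is large compared to the dimension.

Some hypothesis on $p$ is needed. Hirokado \cite{Hi} and Schr\"oer \cite{Sc} found non-liftable Calabi-Yau threefolds in characteristics $2$ and $3$, and Burek-Chmiel-Cynk-Oczko \cite{BCCO} recently found a projective one in characteristic $5$. Cynk-van Straten \cite{CvS} constructed three-dimensional examples among algebraic spaces for finitely many primes, the largest being $9001$. Achinger-Zdanowicz \cite{AZ} gave non-liftable strict Calabi-Yau varieties of dimensions $2p$ and $2p+1$ for every $p\geq5$. R\"ossler-Schr\"oer \cite{RS} gave non-liftable varieties with trivial canonical bundle in every characteristic, again of dimension growing with $p$. In any given dimension, each of these constructions reaches only finitely many primes.

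In the positive direction, Brantner-Taelman \cite[Theorem A]{BT} proved that a Calabi-Yau variety has unobstructed formal deformations in mixed characteristic if its Hodge-de Rham spectral sequence degenerates and its crystalline cohomology is torsion-free. Under an ordinarity hypothesis they also produce a projective lift \cite[Theorems B and C]{BT}.

\subsection{The main theorems}

In this paper, we consider Calabi-Yau varieties with finite fundamental group, so that no \'etale cover has an abelian factor. We show that no bound on $p$ in terms of the dimension guarantees an algebraic lift of such a variety. Throughout, $k$ is an algebraically closed field of odd characteristic $p$, and $W$ is its ring of Witt vectors. Algebraic lifts may be algebraic spaces, over bases with arbitrary ramification; see Definition \ref{def:lift}.

\begin{theorem}[= Theorem \ref{thm:main}]\label{thm:intro-main}
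There is an integer $n_0$, independent of $p$, with the following property. Let $n\geq n_0$ and $p>11$, and suppose that at least one of $2,3,5,7$ is not a square modulo $p$. Then there is a smooth projective variety $X$ of dimension $n$ over $k$ such that:
\begin{enumerate}[(i)]
\item $\omega_X\cong\cO_X$, $H^1(X,\cO_X)=0$, and $\pi_1(X)$ is finite of order prime to $p$;
\item the Hodge-de Rham spectral sequence of $X$ degenerates, its crystalline cohomology is torsion-free, and $X$ lifts formally to $W$;
\item $X$ has no algebraic lift to characteristic zero.
\end{enumerate}
\end{theorem}

The primes in the theorem have density $15/16$. The examples have the form
\[
X=(S\times Z)/G,
\]
where a finite group $G$ of order prime to $p$ acts on a $K3$ surface $S$, and acts freely on a product $Z$ of Calabi-Yau complete intersections. We call the action on $S$ \emph{exceptional} if it is symplectic and $H^1(S,\Omega^1_S)^G=0$. This condition decides the lifting problem for all the quotients that we construct.

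\begin{theorem}[= Theorem \ref{thm:criterion}]
Let $X=(S\times Z)/G$ be as in Section \ref{sec:set-up}. If the action of $G$ on $S$ is exceptional, then $X$ has no algebraic lift. Otherwise, $X$ has a projective lift over a finite extension of $W$.
\end{theorem}

Exceptional actions were discovered by Dolgachev-Keum \cite{DK}, who extended Mukai's classification \cite{Mu} to positive characteristic and found groups that do not occur over $\mathbb C$. Ohashi-Sch\"utt \cite{OS} determined the characteristics in which these groups occur. Their theorem is the essential input for our set of primes.

Making a group action free by means of an auxiliary variety is the method of Godeaux and Serre \cite{Se}. Petrov \cite{Pe} combined it with equivariant formal lifts of abelian varieties that are not algebraic. Our contribution is to carry out this method while keeping the canonical bundle trivial and the fundamental group finite, and to show that the cohomology ring of the quotient rules out every algebraic lift.

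\subsection{Strict Calabi-Yau varieties}

We do not settle the problem for strict Calabi-Yau varieties, or the problem of formal lifting in large characteristic. Our examples have $h^2(X,\cO_X)=1$, and this is unavoidable for an obstruction of this kind; see Remark \ref{rmk:strict}. We also make no attempt to optimize $n_0$, which is very large.

\section{Preparation}

We fix a prime $\ell\neq p$ and an embedding $\Ql\hookrightarrow\mathbb C$, and we ignore Tate twists. An action of a finite group is \emph{tame} if the order of the group is prime to $p$. For tame actions, taking invariants is exact on $k$-vector spaces and on $W$-modules.

\subsection{Lifts}

\begin{definition}\label{def:lift}
Let $X$ be a smooth projective variety over $k$. An \emph{algebraic lift} of $X$ consists of a discrete valuation ring $R$ of characteristic zero, whose residue field $k'$ contains $k$, and a proper flat algebraic space $\mathcal X$ over $R$ with special fiber $X\otimes_k k'$. The lift is \emph{projective} if $\mathcal X$ is a projective $R$-scheme. A \emph{formal lift to $W$} is a compatible system of flat lifts of $X$ to the rings $W/p^m$.
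\end{definition}

An algebraic lift is automatically smooth over $R$. We only need the following consequence of its existence.

\begin{lemma}\label{lem:comparison}
Suppose that $X$ has an algebraic lift. Then there are a compact complex manifold $M$ of the same dimension and an isomorphism of graded rings
\[
H^*(M,\mathbb C)\cong H^*(X,\Ql)\otimes_{\Ql}\mathbb C
\]
with the following properties.
\begin{enumerate}[(i)]
\item $H^*(M,\mathbb C)$ has a Hodge decomposition, which satisfies Hodge symmetry and is compatible with cup product, and
\[
h^{i,j}(M)\leq \dim_k H^j(X,\Omega^i_X).
\]
\item After an extension of $k$, there is a big line bundle on $X$ whose first Chern class has type $(1,1)$ on $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar K$ be an algebraic closure of the fraction field of $R$. By Chow's lemma, $\mathcal X_{\bar K}$ receives a birational morphism from a projective variety. The image of an ample divisor defines a big line bundle on $\mathcal X_{\bar K}$. After replacing $R$ by a discrete valuation ring in a finite extension of its fraction field, this bundle is defined on the generic fiber. It extends to $\mathcal X$ because $\mathcal X$ is regular. Its restriction to the special fiber is big, by upper semicontinuity of $h^0$.

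The space $\mathcal X_{\bar K}$ and the bundle descend to an algebraically closed subfield of finite transcendence degree over $\mathbb Q$. Embed this subfield in $\mathbb C$, and let $M$ be the resulting complex manifold. The ring isomorphism comes from smooth and proper base change and the comparison with singular cohomology, both of which respect Chern classes. Since $M$ is bimeromorphic to a projective manifold, it has a Hodge decomposition \cite[\S5]{De68}. The inequality in (i) is upper semicontinuity.
\end{proof}

\subsection{Group actions on $K3$ surfaces}\label{sec:K3}

Let $S$ be a $K3$ surface over $k$. We use the following standard facts, for which we refer to \cite{De81} and \cite[\S1]{Og}.
\begin{itemize}
\item $H^0(S,T_S)=H^2(S,T_S)=0$, and the deformation functor of $S$ is pro-represented by $W[[t_1,\ldots,t_{20}]]$.
\item The Hodge-de Rham spectral sequence degenerates. The crystalline cohomology is torsion-free, and its reduction modulo $p$ is the de Rham cohomology.
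\item $\on{Pic}(S)$ is torsion-free, and $c_1\colon\on{Pic}(S)/p\to H^2_{\rm dR}(S)$ is injective.
\item The locus in the deformation space over which a given line bundle extends is defined by one equation.
\end{itemize}
All group actions on $S$ are assumed to be faithful. An action is \emph{symplectic} if it is trivial on $H^0(S,\Omega^2_S)$.

\begin{definition}
A tame action of $G$ on $S$ is \emph{exceptional} if it is symplectic and $H^1(S,\Omega^1_S)^G=0$.
\end{definition}

\begin{lemma}\label{lem:rank}
For a tame symplectic action of $G$ on $S$, we have
\[
\dim H^2(S,\Ql)^G=2+\dim_k H^1(S,\Omega^1_S)^G.
\]
\end{lemma}

\begin{proof}
Let $\Gamma_g$ be the graph of $g\in G$. By the Lefschetz formula, the traces of $g$ on $H^2(S,\Ql)$ and on $H^2_{\rm cris}(S/W)$ are both equal to $(\Gamma_g\cdot\Delta)-2$. Hence the invariants have the same rank in the two theories. By tameness, this rank is also $\dim H^2_{\rm dR}(S)^G$. The graded pieces of $H^2_{\rm dR}(S)$ are $H^0(S,\Omega^2_S)$, $H^1(S,\Omega^1_S)$ and $H^2(S,\cO_S)$. The group acts trivially on the first, and on the last by Serre duality.
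\end{proof}

We view the Mathieu group $M_{23}$ as a group of permutations of $24$ letters. The next theorem collects the classification results that we use. Part (a) is in \cite{DK} and is recalled in \cite[\S\S1--2]{OS}. Parts (b) and (c) are \cite[Theorems 1.1 and 1.6]{OS}.

\begin{theorem}[Dolgachev-Keum, Ohashi-Sch\"utt]\label{thm:OS}
Let $p>11$.
\begin{enumerate}[(a)]
\item Every finite symplectic action on a $K3$ surface over $k$ is tame. A symplectic automorphism of finite order $m\geq2$ has $m\leq8$. Its number of fixed points is the number of letters fixed by an element of order $m$ in $M_{23}$.
\item A finite group acts symplectically on some $K3$ surface over $k$ if and only if it has order prime to $p$ and embeds in $M_{23}$ in one of two ways: with at least five orbits, or with exactly four orbits whose lengths $l_1,\ldots,l_4$ satisfy $\left(\frac{l_1l_2l_3l_4}{p}\right)=-1$.
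\item Only groups of the first kind occur if and only if $2,3,5,7$ are all squares modulo $p$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:exceptional}
Let $p>11$. An exceptional action exists over $k$ if and only if one of $2,3,5,7$ is not a square modulo $p$. The group of such an action is isomorphic to a subgroup of $M_{23}$.
\end{corollary}

\begin{proof}
Let $G$ act symplectically on $S$, and embed $G$ in $M_{23}$ as in Theorem \ref{thm:OS}(b). At a fixed point, an element $g\neq1$ acts on the tangent space by a non-trivial semisimple element of $\on{SL}_2$. The fixed point is therefore non-degenerate. By Theorem \ref{thm:OS}(a), the trace of each $g\in G$ on $H^*(S,\Ql)$ is the number of letters that it fixes.

Averaging over $G$, we see that $\dim H^*(S,\Ql)^G$ is the number of orbits. By Lemma \ref{lem:rank}, the action is exceptional exactly when this number is four. The result follows from Theorem \ref{thm:OS}(c).
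\end{proof}

\subsection{Complete intersections}\label{sec:ci}

Let $Y$ be a smooth complete intersection of odd dimension $d\geq3$ in a projective space over $k$. We use the following facts from \cite{De73} and \cite{SGA2}.
\begin{itemize}
\item $Y$ is simply connected, and $\on{Pic}(Y)$ is generated by $\cO_Y(1)$.
\item $H^j(Y,\Omega^i_Y)=0$ if $i\neq j$ and $i+j\neq d$.
\item $H^2(Y,\Ql)$ and $H^1(Y,\Omega^1_Y)$ are one-dimensional, spanned by $c_1(\cO_Y(1))$.
\item The Hodge-de Rham spectral sequence degenerates, and the crystalline cohomology is torsion-free.
\end{itemize}

\section{Lifting a $K3$ surface with a tame group action}

Before treating the quotients, we decide when the $K3$ factor lifts together with its group action.

\begin{theorem}\label{thm:K3}
Let $G$ act tamely on a $K3$ surface $S$ over $k$.
\begin{enumerate}[(i)]
\item The pair $(S,G)$ lifts formally to $W$.
\item The pair $(S,G)$ has a projective lift over a finite extension of $W$ if and only if the action is not exceptional.
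\end{enumerate}
\end{theorem}

Part (i) is well known, and so is the failure of lifting for exceptional actions; see \cite{DK}. For the remaining implication, we adapt the arguments of Deligne \cite{De81} and Ogus \cite[\S2]{Og} to the equivariant setting.

\subsection{Formal lifts}

The group $G$ acts on the deformation functor of $S$. Let $D$ be the fixed subfunctor, which is pro-represented by a quotient of $W[[t_1,\ldots,t_{20}]]$. Since $H^0(S,T_S)=0$, a deformation has no non-trivial automorphisms. So the action of $G$ extends uniquely to every deformation in $D$.

Let $A'\to A$ be a small extension with kernel $I$, and let $x\in D(A)$. The lifts of $x$ to $A'$ form a non-empty affine space over $H^1(S,T_S)\otimes I$, on which $G$ acts by affine maps. The barycenter of an orbit is a fixed point. Hence $D$ is formally smooth over $W$, and
\[
D\cong\on{Spf}W[[t_1,\ldots,t_m]],\qquad m=\dim_k H^1(S,T_S)^G.
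\]
Any $W$-point of $D$ is a formal lift of $(S,G)$. This proves Theorem \ref{thm:K3}(i).

\subsection{Projective lifts}

Choose an ample line bundle $L$ on $S$ whose class is $G$-invariant. Since $\on{Pic}(S)$ is torsion-free, we may take $L$ to be primitive. Let $f\in W[[t_1,\ldots,t_m]]$ define the locus in $D$ over which $L$ extends. It lies in the maximal ideal.

If a local homomorphism from $W[[t_1,\ldots,t_m]]/(f)$ to a finite extension $R$ of $W$ is given, then Grothendieck's existence theorem algebraizes the corresponding formal lift, together with its $G$-action. We look for such a homomorphism.

\subsubsection{Non-symplectic actions}

Since $H^1(S,\cO_S)=0$, an extension of $L$ to an equivariant deformation is unique up to isomorphism, so its class is $G$-invariant. The obstruction to extending it across a small extension with kernel $I$ is then an invariant element of $H^2(S,\cO_S)\otimes I$. If the action is not symplectic, this space has no non-zero invariants. Thus $f=0$, and every $W$-point of $D$ gives a projective lift.

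\subsubsection{Symplectic actions that are not exceptional}

Contraction with the $2$-form identifies $H^1(S,T_S)^G$ with $V=H^1(S,\Omega^1_S)^G$, so $m\geq1$. By tameness, cup product is a non-degenerate symmetric form on $V$.

\begin{lemma}
The power series $f$ is not divisible by $p$.
\end{lemma}

\begin{proof}
Suppose that it is. For $v\in V$, choose a morphism $\on{Spf}k[[t]]\to D$ with tangent vector $v$. The bundle $L$ extends over this family, so the family comes from a smooth projective scheme over $k[[t]]$.

Its relative $H^2_{\rm dR}$ carries the Hodge filtration $F^2\subset F^1$, the cup product $(\ ,\ )$, and the Gauss-Manin derivation $\nabla$ with respect to $t$. The Chern class $c$ of the extended bundle is a horizontal section of $F^1$. Let $\omega$ generate $F^2$. Then $\nabla\omega\in F^1$. After scaling $\omega$, the image of $\nabla\omega$ in $H^1(S,\Omega^1_S)$ at $t=0$ is $v$. Since $F^1$ is orthogonal to $F^2$, we have $(c,\omega)=0$ and $(\omega,\nabla\omega)=0$. Differentiating gives
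\begin{equation}\label{eq:GM}
(c,\nabla\omega)=0,\qquad (c,\nabla^2\omega)=0,\qquad (\omega,\nabla^2\omega)=-(\nabla\omega,\nabla\omega).
\end{equation}

The class $c(0)=c_1(L)$ does not depend on $v$, and its image in $H^1(S,\Omega^1_S)$ lies in $V$. By the first identity in \eqref{eq:GM}, this image is orthogonal to every $v\in V$, so it vanishes. Hence $c(0)=\gamma\,\omega(0)$ for some $\gamma\in k$. We have $\gamma\neq0$ because $L$ is primitive.

The other two identities in \eqref{eq:GM} now give $(v,v)=0$ for every $v\in V$. Since $p$ is odd, the form on $V$ is zero. This contradicts its non-degeneracy, as $V\neq0$.
\end{proof}

It follows that $W[[t_1,\ldots,t_m]]/(f)$ is a Cohen-Macaulay local ring in which $p$ is not a zero divisor. Complete $p$ to a system of parameters and divide by the other parameters. The quotient is finite and flat over $W$. The normalization of one of its irreducible components is the required ring $R$.

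\subsubsection{Exceptional actions}

Suppose that an exceptional pair $(S,G)$ has a projective lift. The relative $2$-forms make up a free module of rank one, which reduces to $H^0(S,\Omega^2_S)$. The group acts on it by a character of order prime to $p$ with trivial reduction, hence trivially.

We obtain a complex $K3$ surface with a symplectic action of $G$. Its invariant $H^2$ contains the $2$-form, its conjugate and an ample class. So $\dim H^2(S,\Ql)^G\geq3$, contrary to Lemma \ref{lem:rank}. This completes the proof of Theorem \ref{thm:K3}. \qed

\section{Free quotients with trivial canonical bundle}

\subsection{Free actions on complete intersections}

We start with groups of prime order, and then pass to arbitrary tame groups.

\begin{example}\label{ex:Yq}
Let $q\neq p$ be a prime. Set $c=4$ if $q=2$, $c=2$ if $q=3$, and $c=1$ if $q\geq5$. Choose $a_1,\ldots,a_{cq}\in W^\times$ with distinct residues, and define
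\[
\mathcal Y_q=\left\{x\in\mathbb P^{cq-1}_W\ \middle|\ \sum_{i=1}^{cq}a_i^{\,j}x_i^q=0\ \text{ for }0\leq j\leq c-1\right\}.
\]
Any $c$ columns of the matrix $(a_i^{\,j})$ are independent in each fiber. So every geometric point of $\mathcal Y_q$ has at least $c+1$ non-zero coordinates, and the Jacobian matrix $(q\,a_i^{\,j}x_i^{q-1})$ has rank $c$ there. Thus $\mathcal Y_q$ is a smooth complete intersection over $W$, with trivial canonical bundle by adjunction. Its relative dimension is $3$ for $q=2,3$, and $q-2$ for $q\geq5$.

Let $\zeta\in W$ be a primitive $q$-th root of unity, and let $\mathbb Z/q$ act by $x_i\mapsto\zeta^ix_i$. This preserves each equation. A fixed point in $\mathbb P^{cq-1}$ has at most $c$ non-zero coordinates, so the action on $\mathcal Y_q$ is free. The generator multiplies the residue volume form by the determinant $\zeta^{cq(cq+1)/2}=1$.
\end{example}

\begin{proposition}\label{prop:free}
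Let $G$ be a finite group of order prime to $p$. There is a product $\mathcal Z_G$ of copies of the schemes $\mathcal Y_q$ with a free action of $G$ that preserves a relative volume form. Each element of $G$ acts by permuting the factors and applying linear automorphisms to them. The dimension of $\mathcal Z_G$ over $W$ depends only on $G$.
\end{proposition}

\begin{proof}
Let $C\subset G$ be a subgroup of prime order $q$, acting on $\mathcal Y_q$ as in Example \ref{ex:Yq}. Consider the coinduced scheme
\[
\mathcal Z_C=\{\phi\colon G\to\mathcal Y_q\mid \phi(hx)=h\,\phi(x)\text{ for all }h\in C,\ x\in G\},
\]
with the action $(g\phi)(x)=\phi(xg)$. A choice of coset representatives identifies $\mathcal Z_C$ with $\mathcal Y_q^{[G:C]}$. Each $g\in G$ permutes the factors and acts on them by elements of $C$. It therefore multiplies the product volume form by $\pm1$.

For $1\neq h\in C$, we have $(h\phi)(1)=h\,\phi(1)\neq\phi(1)$. So $C$ acts freely on $\mathcal Z_C$. Now set
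\[
\mathcal Z_G=\prod_C(\mathcal Z_C\times\mathcal Z_C),
\]
where $C$ runs over all subgroups of prime order. The signs cancel in pairs, so the volume form is invariant. A non-trivial stabilizer would contain one of the subgroups $C$, so the action is free.
\end{proof}

\subsection{Set-up}\label{sec:set-up}

Let $G$ act tamely on a $K3$ surface $S$. Let $\mathcal Z$ be the product of $\mathcal Z_G$ with any number of further copies of the schemes $\mathcal Y_q$, on which $G$ acts trivially. Write its special fiber as
\[
Z=Y_1\times\cdots\times Y_N.
\]
Each $Y_j$ is a Calabi-Yau complete intersection of odd dimension at least $3$. The diagonal action of $G$ on $S\times Z$ is free, and we set
\[
X=(S\times Z)/G,\qquad n=\dim X.
\]
This is a smooth projective variety. Let $h_j$ be the hyperplane class of $Y_j$. The group $G$ permutes $h_1,\ldots,h_N$, and we denote the number of orbits by $r$.

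\begin{proposition}\label{prop:properties}
The variety $X$ has the following properties.
\begin{enumerate}[(i)]
\item $\pi_1(X)\cong G$ and $H^1(X,\cO_X)=0$. If the action on $S$ is symplectic, then $\omega_X\cong\cO_X$.
\item The Hodge-de Rham spectral sequence of $X$ degenerates, its crystalline cohomology is torsion-free, and $X$ lifts formally to $W$.
\item $H^0(X,\Omega^4_X)=0$.
\item If the action on $S$ is exceptional, then
\[
h^0(X,\Omega^2_X)=h^2(X,\cO_X)=1,\qquad h^1(X,\Omega^1_X)=r,\qquad b_2(X)=r+2.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The variety $S\times Z$ is a product of simply connected proper varieties, so it is simply connected and $\pi_1(X)\cong G$. If the action on $S$ is symplectic, the volume form of $S\times Z$ is invariant and descends to $X$.

Since $S\times Z\to X$ is a tame Galois cover, the Hodge, de Rham, crystalline and $\ell$-adic cohomology groups of $X$ are the $G$-invariants of those of $S\times Z$. The vanishing of $H^1(X,\cO_X)$, the degeneration and the torsion-freeness then follow from the K\"unneth formula and Sections \ref{sec:K3} and \ref{sec:ci}. For the formal lift, take the product of $\mathcal Z$ with a formal lift of $(S,G)$ given by Theorem \ref{thm:K3}(i), and divide by the free action of $G$.

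The non-zero global forms on $S$ have degree $0$ or $2$. Those on $Y_j$ have degree $0$ or $\dim Y_j$, which is odd and at least $3$. No sum of such degrees, one from each factor, is $4$. This proves (iii).

The cohomology of $Z$ in degree two is the permutation module on $h_1,\ldots,h_N$. In Hodge cohomology, it lies entirely in $H^1(Z,\Omega^1_Z)$. Part (iv) follows from the K\"unneth formula and Lemma \ref{lem:rank}.
\end{proof}

\subsection{The lifting criterion}

\begin{theorem}\label{thm:criterion}
Let $X=(S\times Z)/G$ be as in Section \ref{sec:set-up}. If the action of $G$ on $S$ is exceptional, then $X$ has no algebraic lift. Otherwise, $X$ has a projective lift over a finite extension of $W$.
\end{theorem}

\begin{proof}
Suppose first that the action is not exceptional. Theorem \ref{thm:K3} gives a projective lift $\mathcal S$ of $(S,G)$ over a finite extension $R$ of $W$. The group $G$ acts freely on $\mathcal S\times_R\mathcal Z_R$, and the quotient is a projective lift of $X$.

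Now suppose that the action is exceptional and that $X$ has an algebraic lift. All our hypotheses are preserved by extension of $k$. Let $M$ be as in Lemma \ref{lem:comparison}. We regard $H^*(M,\mathbb C)$ as the ring of $G$-invariants in
\[
H^*(S,\Ql)\otimes H^*(Z,\Ql)\otimes\mathbb C.
\]
In particular,
\[
H^2(M,\mathbb C)=T\oplus U,\qquad T=H^2(S,\Ql)^G\otimes\mathbb C,\qquad U=H^2(Z,\Ql)^G\otimes\mathbb C.
\]
By Lemma \ref{lem:rank}, $\dim T=2$. The cup product of $S$ is non-degenerate on $T$, since it is non-degenerate on $H^2(S,\Ql)$ and $G$-invariant.

\medskip\noindent\emph{Step 1: the Hodge numbers of $M$.}
By Lemma \ref{lem:comparison}(i) and Proposition \ref{prop:properties}(iv), we have
\[
h^{2,0}(M)\leq1,\qquad h^{1,1}(M)\leq r,\qquad h^{0,2}(M)\leq1.
\]
The three numbers add up to $b_2(X)=r+2$, so all three inequalities are equalities. Let $\sigma$ and $\sigma'$ span $H^{2,0}(M)$ and $H^{0,2}(M)$ respectively. Proposition \ref{prop:properties}(iii) and Hodge symmetry give $H^{4,0}(M)=H^{0,4}(M)=0$. Hence
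\[
\sigma^2=\sigma'^{\,2}=0.
\]

\medskip\noindent\emph{Step 2: $\sigma$ and $\sigma'$ span $T$.}
Let $x=t+\sum_j b_jh_j$, with $t\in T$, be a class of square zero. The K\"unneth component of $x^2$ in $H^4(Y_j)$ is $b_j^2h_j^2$, and $h_j^2\neq0$. So every $b_j$ vanishes and $x\in T$. This applies to $\sigma$ and $\sigma'$, which are linearly independent.

\medskip\noindent\emph{Step 3: classes of type $(1,1)$.}
Let $\alpha=t+u$ have type $(1,1)$, with $t\in T$ and $u\in U$. The class $\sigma\alpha^{n-1}$ has type $(n+1,n-1)$, so it is zero. The same holds for $\sigma'\alpha^{n-1}$.

Since $\dim Z=n-2$, we have $u^{n-1}=0$. Since $\dim S=2$, any product of three classes in $T$ is zero. Expanding $\alpha^{n-1}$ therefore gives
\[
(n-1)\,(\sigma t)\,u^{n-2}=0,\qquad (n-1)\,(\sigma' t)\,u^{n-2}=0
\]
in $H^4(S)\otimes H^{2n-4}(Z)$. If $u^{n-2}\neq0$, then $t$ is orthogonal to $\sigma$ and $\sigma'$, and so $t=0$ by Step 2. We conclude that
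\begin{equation}\label{eq:alternative}
t=0\quad\text{or}\quad u^{n-2}=0.
\end{equation}

\medskip\noindent\emph{Step 4: the big line bundle.}
By Lemma \ref{lem:comparison}(ii), there is a big line bundle on $X$ whose class $\alpha=t+u$ has type $(1,1)$. The factors of $S\times Z$ have trivial Picard varieties. So the pullback of this bundle has the form
\[
L_S\boxtimes\cO_{Y_1}(e_1)\boxtimes\cdots\boxtimes\cO_{Y_N}(e_N).
\]
The dimension of the space of sections is multiplicative for exterior products, so each factor is big. Thus $L_S$ is not numerically trivial, and $t\neq0$. Also every $e_j$ is positive, and $u^{n-2}\neq0$. This contradicts \eqref{eq:alternative}.
\end{proof}

\subsection{Examples in a fixed dimension}

\begin{theorem}\label{thm:main}
There is an integer $n_0$, independent of $p$, with the following property. Let $n\geq n_0$ and $p>11$, and suppose that at least one of $2,3,5,7$ is not a square modulo $p$. Then there is a smooth projective variety $X$ of dimension $n$ over $k$ satisfying {\rm (i)--(iii)} of Theorem \ref{thm:intro-main}.
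\end{theorem}

\begin{proof}
By Proposition \ref{prop:free}, the relative dimension $d(G)$ of $\mathcal Z_G$ depends only on $G$. Set
\[
n_0=10+\max_{G\subset M_{23}}d(G).
\]
Corollary \ref{cor:exceptional} provides an exceptional action of a subgroup $G\subset M_{23}$ on a $K3$ surface $S$ over $k$. The integer $n-2-d(G)$ is at least $8$, so it equals $3a+5b$ for some $a,b\geq0$. Take
\[
\mathcal Z=\mathcal Z_G\times\mathcal Y_5^{\,a}\times\mathcal Y_7^{\,b}
\]
in Section \ref{sec:set-up}. Then $X=(S\times Z)/G$ has dimension $n$. Properties (i) and (ii) hold by Proposition \ref{prop:properties}, and property (iii) holds by Theorem \ref{thm:criterion}.
\end{proof}

\begin{remark}
The set of primes cannot be enlarged within this construction. If $p>11$ and $2,3,5,7$ are all squares modulo $p$, then no action is exceptional, by Corollary \ref{cor:exceptional}. Every quotient of Section \ref{sec:set-up} then has a projective lift. These primes are those that split completely in $\mathbb Q(\sqrt2,\sqrt3,\sqrt5,\sqrt7)$, and they have density $1/16$.
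\end{remark}

\section{Polarizations and algebraization}

We finish with two consequences of the construction.

\subsection{Degrees of line bundles}

Suppose that a collection of smooth projective varieties is parametrized by a scheme of finite type over $\mathbb Z$. By generic flatness, its members lift outside finitely many characteristics. The varieties of Theorem \ref{thm:main} must therefore be unbounded as $p$ varies. This can be seen directly.

\begin{proposition}
Let $X$ be as in Section \ref{sec:set-up}, with an exceptional action on $S$. Then $p$ divides the top self-intersection number $(L^n)$ of every line bundle $L$ on $X$.
\end{proposition}

\begin{proof}
Write the pullback of $L$ as $L_S\boxtimes L_Z$. The class of $L_S$ is $G$-invariant, so its Chern class in $H^1(S,\Omega^1_S)$ is zero. Cup product in Hodge cohomology computes intersection numbers modulo $p$, so $p$ divides $(L_S^2)$. Finally,
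\[
|G|\,(L^n)=\binom n2\,(L_S^2)\,(L_Z^{n-2}),
\]
and $|G|$ is prime to $p$.
\end{proof}

\subsection{Formal lifts}

By Theorem \ref{thm:intro-main}(ii), our examples satisfy both hypotheses of \cite[Theorem A]{BT}. Their formal deformations in mixed characteristic are therefore unobstructed. We obtain the following.

\begin{corollary}
For $n$ and $p$ as in Theorem \ref{thm:main}, there is a projective Calabi-Yau $n$-fold over $k$ with finite fundamental group whose formal deformation space is smooth over $W$, but none of whose formal lifts to characteristic zero is algebraizable.
\end{corollary}

In particular, the hypotheses of \cite[Theorem A]{BT} do not suffice for the existence of a projective lift, even when the fundamental group is finite and $p$ is arbitrarily large compared to the dimension.

\begin{remark}\label{rmk:strict}
If $H^2(X,\cO_X)=0$, an ample line bundle extends to every formal lift of $X$, and every formal lift is projective. A strict Calabi-Yau variety of dimension at least three can therefore fail to lift only through a formal obstruction. The quotients studied here have no such obstruction. We do not know whether non-liftable strict Calabi-Yau varieties of a fixed dimension exist in infinitely many characteristics.
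\end{remark}

\end{document}
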